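\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\pom}{P_M^{\bo}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lonk}{\mathop{\longrightarrow}\limits_{k\to\infty}}
\newcommand{\Lonk}{\mathop{\longrightarrow}\limits_{k\to\infty}^{\mathrm{D}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A short proof of asymptotic normality for the empirical Palm mark
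distribution of $\beta$-mixing marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Heinrich, L\"uck and Schmidt showed that the empirical Palm mark distribution of a stationary
$\beta$-mixing marked point process is asymptotically normal in any sequence of convex windows
growing in all directions. We give a short, self-contained proof of their theorem. One
telescoping sum writes the expectation in Stein's identity as a series over cubic shells, and
dominated convergence evaluates this series in the limit. A linear test function then gives the
asymptotic covariance matrix and an exponential one gives the Gaussian law. The proof needs no
blocks, truncation, fourth moments or ergodic theorem, and no auxiliary length has to be adjusted
to the window. It uses only one of the two mixing rates assumed in the theorem.

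\medskip\noindent
{\it MSC 2020}: {\sc Primary 60F05, 60G55; Secondary 60G60, 62G20}
\end{abstract}

\section{Introduction}

The Palm mark distribution $\pom$ of a stationary marked point process (MPP) is usually estimated
by the relative frequencies of the marks seen in a window $W_k$. To test a hypothesis on $\pom$
one needs the limit law of these frequencies, also when the marks depend on each other and on the
locations. The central limit theorem (CLT) of Heinrich, L\"uck and Schmidt
\cite[Theorem~3.1]{HLS12} provides this law under a $\beta$-mixing condition, and it is the basis
of the $\chi^2$-tests in \cite{HLS12,HLS14}. Their proof removes the boundary cubes, truncates the
summands and applies Bernstein's blocking method, with block sizes derived from the John ellipsoid
of $W_k$. The aim of this paper is a simpler proof of the same theorem.

There are two well-known ways to avoid blocks for random fields on $\Z^d$. The short proof of
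Bolthausen \cite{Bol82} rests on Stein's method \cite{Ste72}. It truncates the field, deletes
around each site a neighbourhood whose radius is balanced against the sample size and the mixing
rate, and controls a quadratic statistic by a fourfold sum of covariances. The limit variance is
found separately and is assumed to be positive. Dedecker \cite{Ded98} obtains a stronger theorem
by Lindeberg's method, using truncation, auxiliary Gaussian variables and the ergodic theorem. In
both cases the passage to an MPP requires a further estimate for the cubes cut by the boundary of
$W_k$. Later work treats non-stationary point processes \cite{BW19}, invariance under amenable
groups \cite{AO22} and, under other mixing assumptions, geometric statistics of MPPs
\cite{BYY26,CXY26}. None of these theorems is used below.

We show directly that a linear combination $S_k$ of the scaled deviations satisfies
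\[
\E\,S_k h(S_k)-\sigma^2\,\E\,h'(S_k)\lonk 0
\]
for smooth test functions $h$. This criterion is Stein's, and its use as a differential equation
for the characteristic function goes back to Tikhomirov \cite{Tik80}, see also \cite{Bol82}. We
expand $h(S_k)$ by deleting the summands around a site one shell at a time. This device is also
known: it occurs within Lindeberg's method in \cite{Rio97,Ded98}, and within Stein's method in the
work of Sunklodas \cite{Sun07} and of Lepp\"anen and Stenlund \cite{LS20}, which is closest to
ours. The last two papers aim at rates of convergence and for this purpose expand further, over
pairs of radii. The resulting bounds in \cite{LS20} concern bounded sequences and involve the
first moment of the mixing rate, not just its sum.

The simplification here is to stop after the first expansion. The mixing condition of \cite{HLS12}
is exactly what makes the series over the shells dominated, so it is enough to consider one
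\emph{fixed} shell. Its contribution is found without any rate, because a bounded part of the
pattern is asymptotically independent of $S_k$. This replaces the truncation, the growing radius
and the law of large numbers for a quadratic statistic. The convergence of the variance is the
special case $h(x)=x$, the boundary cubes stay in the sum, and a singular limit needs no separate
treatment.

Section~\ref{sec:mpp} fixes the notation and states two elementary lemmas. The CLT is formulated in
Section~\ref{sec:results}, and all proofs are collected in Section~\ref{sec:proofs}. Two examples
in Section~\ref{sec:examples} illustrate the role of the assumptions.

\section{Stationary marked point processes}\label{sec:mpp}

Let $X_M=\sum_{n\ge1}\delta_{(X_n,M_n)}$ be a simple MPP on $\R^d$ with marks in a Polish space
$\bbM$, and write $X(B)=X_M(B\times\bbM)$. We assume that its law is invariant under translations
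of the locations and that $\lambda=\E X([0,1)^d)\in(0,\infty)$. The symbols $|B|$, $B(x,r)$,
$\oplus$ and $\|\cdot\|_p$ stand for Lebesgue measure, the closed Euclidean ball, Minkowski
addition and the $L^p(\bbP)$-norm.

\subsection{Palm mark distribution and sampling windows}

By stationarity there is a probability measure $\pom$ on $\bbM$, the \emph{Palm mark distribution},
such that for all Borel sets $B\subseteq\R^d$ and $C\subseteq\bbM$
\begin{equation}\label{palm}
\E X_M(B\times C)=\lambda\,|B|\,\pom(C).
\end{equation}
The windows $W_k$ form a \emph{convex averaging sequence} (CAS): they are increasing, compact and
convex, and their inradii $\varrho(W_k)$ tend to infinity. We may suppose that $|W_k|>0$ for all
$k$.

We use the following cubes and \emph{shells}, indexed by integers:
\[
Q_0=\emptyset,\qquad Q_r=\bigl[\tfrac12-r,\,r-\tfrac12\bigr)^d\quad(r\ge1),\qquad
L_r=Q_{r+1}\setminus Q_r\quad(r\ge0).
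\]
Thus $L_0=Q_1$ is a unit cube, and $L_r$ is a disjoint union of $|L_r|\le 2d(2r+1)^{d-1}$ lattice
translates of it. Put
\[
H_k=\{z\in\Z^d:(z+Q_1)\cap W_k\ne\emptyset\},\qquad
H_{k,r}=\{z\in\Z^d:z+Q_{r+1}\subseteq W_k\}\subseteq H_k .
\]

\begin{Lemma}\label{lem:geo}
For any CAS and any fixed $r\ge0$, both $\#H_k/|W_k|$ and $\#H_{k,r}/|W_k|$ tend to $1$ as
$k\to\infty$.
\end{Lemma}

\subsection{Mixing rates and a covariance bound}

The $\beta$-mixing coefficient of two $\sigma$-algebras is
\begin{equation}\label{beta}
\beta(\mathcal F,\mathcal G)=\frac12\sup\sum_{i,j}
\bigl|\bbP(A_i\cap A'_j)-\bbP(A_i)\bbP(A'_j)\bigr|\le1,
\end{equation}
where $\{A_i\}\subseteq\mathcal F$ and $\{A'_j\}\subseteq\mathcal G$ range over finite partitions
of the sample space. Let $\calA(B)$ be generated by the restriction of $X_M$ to $B\times\bbM$, and
let $K_a=[-a,a]^d$. As in \cite{HLS12}, the \emph{mixing rates} $\beta^*$ and $\beta^{**}$ are
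non-increasing functions on $[\frac12,\infty)$ with
\begin{equation}\label{rates}
\beta\bigl(\calA(K_a),\calA(K_{a+b}^c)\bigr)\le
\begin{cases}
\beta^*(b)&\text{if }\frac12\le a\le b,\\
a^{d-1}\beta^{**}(b)&\text{if }\frac12\le b\le a,
\end{cases}
\end{equation}
and the assumption made there is the following.

\medskip\noindent
{\bf Condition $\boldsymbol{\beta(\delta)}$:} For some $\delta>0$, with $\theta=\delta/(2+\delta)$,
\[
\E X([0,1]^d)^{2+\delta}<\infty,\qquad
\int_1^\infty r^{d-1}\beta^*(r)^{\theta}\dd r<\infty,\qquad
\lim_{r\to\infty}r^{2d-1}\beta^{**}(r)=0 .
\]

Write $\beta_{n,m}=\beta(\calA(Q_n),\calA(Q_m^c))$ for $n\ge1$ and $m\ge0$. This number does not
change when both sets are shifted by the same vector. Since $Q_n\subseteq K_n$ and
$K_{m-1}\subseteq Q_m$, we have $\beta_{n,m}\le\beta^*(m-n-1)$ for $m\ge2n+1$. As $\beta^*$ is
non-increasing, the integral condition therefore implies
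\begin{equation}\label{used}
\sum_{r\ge0}|L_r|\,\beta_{1,r}^{\theta}<\infty
\qquad\text{and}\qquad
\lim_{m\to\infty}\beta_{n,m}=0\quad\text{for every }n\ge1 .
\end{equation}

For complex random variables put $\Cov(U,V)=\E\,UV-\E U\,\E V$. The next inequality is classical,
see \cite{Dav68,Yos76}; we include its proof for completeness.

\begin{Lemma}\label{lem:cov}
Let $p,q\in(1,\infty]$ with $1/p+1/q<1$. If $U\in L^p$ is $\mathcal F$-measurable and $V\in L^q$ is
$\mathcal G$-measurable, then
\[
|\Cov(U,V)|\le2\,\|U\|_p\,\|V\|_q\;\beta(\mathcal F,\mathcal G)^{1-1/p-1/q}.
\]
\end{Lemma}

We need the cases $(p,q)=(2+\delta,2+\delta)$ and $(p,q)=(1+\delta/2,\infty)$. In both of them the
exponent equals $\theta$.

\section{Results}\label{sec:results}

\subsection{Central limit theorem}

For a Borel set $C\subseteq\bbM$ let
\[
Y_k(C)=\frac{X_M(W_k\times C)-\pom(C)\,X(W_k)}{\sqrt{|W_k|}} .
\]

\begin{Th}[{\cite[Theorem~3.1]{HLS12}}]\label{th:clt}
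Suppose that the stationary MPP $X_M$ has positive intensity and fulfils Condition $\beta(\delta)$.
Then for any CAS $\{W_k\}$ and any Borel sets $C_1,\ldots,C_\ell\subseteq\bbM$ the limits
$\sigma_{ij}=\lim_{k\to\infty}\E\,Y_k(C_i)Y_k(C_j)$ exist, and with
$\mathbf\Sigma=(\sigma_{ij})_{i,j=1}^\ell$
\[
\mathbf Y_k=\bigl(Y_k(C_1),\ldots,Y_k(C_\ell)\bigr)^\top\Lonk\mathcal N_\ell(\bo,\mathbf\Sigma).
\]
\end{Th}

The empirical Palm mark distribution is $\widehat P_k(C)=X_M(W_k\times C)/X(W_k)$, defined
arbitrarily if $X(W_k)=0$. As in \cite{HLS12}, the theorem carries over to this estimator.

\begin{Cor}\label{cor:clt}
Under the same assumptions,
\[
\sqrt{|W_k|}\,\bigl(\widehat P_k(C_i)-\pom(C_i)\bigr)_{i=1}^\ell
\Lonk\mathcal N_\ell(\bo,\lambda^{-2}\mathbf\Sigma).
\]
\end{Cor}

\subsection{Assumptions used in the proof}

Besides the moment condition, the proof uses only \eqref{used} and the conclusion of
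Lemma~\ref{lem:geo}. In particular, the assumption on $\beta^{**}$ can be dropped. We do not claim
this as a new fact, since for ergodic lattice fields it is known from \cite{Ded98} that a mixing
rate between one site and the distant sites suffices.

\medskip\noindent
{\bf Remark:} The two relaxations mentioned at the end of \cite[Section~3]{HLS12} are covered as
well. First, suppose that the bound by $\beta^*$ in \eqref{rates} is required only for $a=\frac12$.
Then Condition $\beta(\delta)$ still gives \eqref{used}, because
$\beta_{1,r}\le\beta^*(r-\frac32)$ for $r\ge2$ and $\beta_{n,m}\le a^{d-1}\beta^{**}(a)$ for
$a=(m-1)/2\ge n$. Second, $\beta$ may be replaced throughout by
$\alpha(\mathcal F,\mathcal G)=\sup_{A\in\mathcal F,A'\in\mathcal G}
|\bbP(A\cap A')-\bbP(A)\bbP(A')|$. Indeed, Davydov's inequality \cite{Dav68} states that
Lemma~\ref{lem:cov} holds with $\alpha$ in place of $\beta$ and a larger absolute constant in place
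of $2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:geo}}

Choose a ball $B(x,\varrho)\subseteq W_k$ with $\varrho=\varrho(W_k)$ and put $W^t=x+t(W_k-x)$. By
convexity, $W^t\oplus B(\bo,u\varrho)\subseteq W^{t+u}$ for $t,u\ge0$. Let $k$ be so large that
$\varepsilon=(r+1)\sqrt d/\varrho<1$. A cube $z+Q_1$ that meets $W_k$ then lies in
$W^{1+\varepsilon}$. If it meets $W^{1-\varepsilon}$, then $z+Q_{r+1}\subseteq W_k$. Comparing
volumes we get
\[
(1-\varepsilon)^d\,|W_k|\le\#H_{k,r}\le\#H_k\le(1+\varepsilon)^d\,|W_k|,
\]
and $\varepsilon\to0$ as $k\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:cov}}

Let $P_{(U,V)}$, $P_U$ and $P_V$ denote the joint and marginal laws, and let $\nu$ be the total
variation measure of $P_{(U,V)}-P_U\otimes P_V$. Finite unions of measurable rectangles form an
algebra generating the product $\sigma$-algebra, so by \eqref{beta} the mass of $\nu$ is at most
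$2\beta(\mathcal F,\mathcal G)$. Since $\nu\le P_{(U,V)}+P_U\otimes P_V$, its marginals are at most
$2P_U$ and $2P_V$. H\"older's inequality for the factors $|u|$, $|v|$ and $1$ yields
\[
|\Cov(U,V)|\le\int|u|\,|v|\dd\nu(u,v)
\le2^{1/p}\|U\|_p\;2^{1/q}\|V\|_q\;\bigl(2\beta(\mathcal F,\mathcal G)\bigr)^{1-1/p-1/q},
\]
which is the assertion.\qed

\subsection{Proof of Theorem~\ref{th:clt}}

Fix $s\in\R^\ell$ with $|s_1|+\cdots+|s_\ell|\le1$. For bounded Borel sets $B$ define
\[
\xi(B)=\sum_{i=1}^\ell s_i\bigl(X_M(B\times C_i)-\pom(C_i)X(B)\bigr).
\]
Then $\xi$ is additive, $\xi(B)$ is $\calA(B)$-measurable, $|\xi(B)|\le X(B)$, and $\E\,\xi(B)=0$
by \eqref{palm}. Put
\[
v_k=\sqrt{|W_k|},\qquad S_k=s^\top\mathbf Y_k=\frac{\xi(W_k)}{v_k},\qquad
c_r=\E\,\xi(L_0)\xi(L_r),\qquad\sigma^2=\sum_{r\ge0}c_r .
\]
In Steps 1--3 we show that this series converges absolutely and that
\begin{equation}\label{stein}
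\E\,S_kh(S_k)-\sigma^2\,\E\,h'(S_k)\lonk0
\end{equation}
for every $C^2$-function $h:\R\to\mathbb C$ with $h'$ and $h''$ bounded. By linearity and
$\E S_k=0$ we may assume there that $h(0)=0$ and $|h'|,|h''|\le1$. Step~4 derives the theorem from
\eqref{stein}.

\step{Step 1. Expansion over shells}
For $z\in H_k$ and $r\ge0$ define, suppressing the index $k$,
\[
D_r^z=\xi\bigl(W_k\cap(z+L_r)\bigr),\qquad
T_r^z=\frac{\xi\bigl(W_k\setminus(z+Q_r)\bigr)}{v_k},\qquad
\Theta_r^z=\int_0^1h'\bigl(uT_r^z+(1-u)T_{r+1}^z\bigr)\dd u .
\]
We have $T_0^z=S_k$ and $T_r^z-T_{r+1}^z=D_r^z/v_k$, and $T_r^z=0$ as soon as $z+Q_r$ covers $W_k$.
Hence, for each $z$,
\[
h(S_k)=\sum_{r\ge0}\bigl(h(T_r^z)-h(T_{r+1}^z)\bigr)=\frac1{v_k}\sum_{r\ge0}D_r^z\,\Theta_r^z .
\]
Multiply by $D_0^z/v_k$, sum over $z\in H_k$ and take expectations. Since $\sum_zD_0^z/v_k=S_k$,
this gives
\begin{equation}\label{series}
\E\,S_kh(S_k)=\sum_{r\ge0}a_{k,r},\qquad\text{where}\quad
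a_{k,r}=\frac1{|W_k|}\sum_{z\in H_k}\E\,D_0^zD_r^z\,\Theta_r^z .
\end{equation}

\step{Step 2. A summable majorant}
The variable $D_0^z$ is centred and $\calA(z+Q_1)$-measurable, and $D_r^z\Theta_r^z$ is
$\calA(z+Q_r^c)$-measurable. Moreover $|\Theta_r^z|\le1$, and Minkowski's inequality gives
$\|D_r^z\|_{2+\delta}\le\mu\,|L_r|$ with $\mu=\|X(Q_1)\|_{2+\delta}$. By Lemma~\ref{lem:cov},
\begin{equation}\label{majorant}
\bigl|\E\,D_0^zD_r^z\,\Theta_r^z\bigr|=\bigl|\Cov(D_0^z,\,D_r^z\Theta_r^z)\bigr|
\le b_r:=2\mu^2\,|L_r|\,\beta_{1,r}^\theta ,
\end{equation}
and in the same way $|c_r|\le b_r$. Now $\sum_rb_r<\infty$ by \eqref{used}, and $\#H_k/|W_k|$ is
bounded by Lemma~\ref{lem:geo}. By dominated convergence in \eqref{series}, relation \eqref{stein}
thus follows once we know that
\begin{equation}\label{term}
a_{k,r}-c_r\,\E\,h'(S_k)\lonk0\qquad\text{for each fixed }r\ge0 .
\end{equation}

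\step{Step 3. The limit for a fixed shell}
Fix $r$ and an integer $m>r$. For $z\in H_k$ write $U^z=D_0^zD_r^z$ and $V^z=h'(T_m^z)$. Then
\begin{equation}\label{split}
\E\,U^z\Theta_r^z-\E U^z\;\E\,h'(S_k)
=\E\,U^z(\Theta_r^z-V^z)+\E U^z\;\E\bigl(V^z-h'(S_k)\bigr)+\Cov(U^z,V^z).
\end{equation}
Here $U^z$ is $\calA(z+Q_{r+1})$-measurable with $|U^z|\le X(z+Q_{r+1})^2$, and $V^z$ is
$\calA(z+Q_m^c)$-measurable with $|V^z|\le1$. Each of $S_k$, $T_r^z$ and $T_{r+1}^z$ differs from
$T_m^z$ by at most $X(z+Q_m)/v_k$. Consequently $\Theta_r^z$ and $h'(S_k)$ differ from $V^z$ by at
most $\min\{2,X(z+Q_m)/v_k\}$.

Put $N=X(Q_{r+1})^2$ and $\Delta_k=\min\{2,X(Q_m)/v_k\}$. By stationarity and Lemma~\ref{lem:cov},
the modulus of \eqref{split} is at most
\[
\E(N\Delta_k)+\E N\;\E\Delta_k+2\,\|N\|_{1+\delta/2}\;\beta_{r+1,m}^\theta ,
\]
which does not depend on $z$. As $k\to\infty$, the first two terms tend to $0$ by dominated
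convergence. By \eqref{used} the third is arbitrarily small for large $m$. The left-hand side of
\eqref{split} does not involve $m$, so it tends to $0$ uniformly in $z\in H_k$.

Finally, $\E U^z=c_r$ for $z\in H_{k,r}$, and $|\E U^z|\le\E N$ for all $z$. Hence
$|W_k|^{-1}\sum_{z\in H_k}\E U^z\to c_r$ by Lemma~\ref{lem:geo}. Summing \eqref{split} over
$z\in H_k$ and dividing by $|W_k|$ now proves \eqref{term}, and with it \eqref{stein}.

\step{Step 4. Two test functions}
For $h(x)=x$, relation \eqref{stein} reads $\E(s^\top\mathbf Y_k)^2\to\sigma^2$. By homogeneity and
polarization in $s$, the limits $\sigma_{ij}$ exist and $\sigma^2=s^\top\mathbf\Sigma s\ge0$.

For $h(x)=e^{\ii tx}$, relation \eqref{stein} says that $\varphi_k(t)=\E\,e^{\ii tS_k}$ satisfies
$\varphi_k'(t)+\sigma^2t\,\varphi_k(t)\to0$ for each $t\in\R$. The modulus of this expression is at
most $\sup_k\|S_k\|_2+\sigma^2|t|<\infty$. By dominated convergence,
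\[
e^{\sigma^2t^2/2}\varphi_k(t)-1
=\int_0^te^{\sigma^2u^2/2}\bigl(\varphi_k'(u)+\sigma^2u\,\varphi_k(u)\bigr)\dd u\lonk0 .
\]
Every $y\in\R^\ell$ has the form $ts$, so
$\E\exp(\ii y^\top\mathbf Y_k)\to\exp(-y^\top\mathbf\Sigma y/2)$ for all $y$. L\'evy's continuity
theorem completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:clt}}

Applying Lemma~\ref{lem:cov} as in \eqref{majorant} we obtain
\[
\Var X(W_k)=\sum_{z\in H_k}\sum_{r\ge0}
\Cov\bigl(X(W_k\cap(z+L_0)),\,X(W_k\cap(z+L_r))\bigr)\le\#H_k\sum_{r\ge0}b_r .
\]
Thus $\widehat\lambda_k=X(W_k)/|W_k|$ tends to $\lambda>0$ in probability. On
$\{\widehat\lambda_k>0\}$ the vector in the corollary equals $\mathbf Y_k/\widehat\lambda_k$, and
Slutsky's lemma applies.\qed

\section{Examples}\label{sec:examples}

\subsection{Marked point processes with finite range of dependence}

Suppose that $\calA(B)$ and $\calA(B')$ are independent whenever the distance of $B$ and $B'$
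exceeds some constant. It is noted in \cite[Section~5.1]{HLS12} that $\E X(Q_1)^2<\infty$ is then
enough for the CLT. The proof above gives this as well. The covariance in \eqref{majorant} and
$c_r$ vanish for large $r$, and for the finitely many other $r$ the Cauchy--Schwarz inequality
provides the majorant. The covariance in \eqref{split} vanishes for large $m$. Moments of order
above two are used nowhere else.

\subsection{A Poisson process of marked pairs}

This example shows that the second relation in \eqref{used}, which enters only in Step~3, cannot
simply be omitted. Attach independent fair signs $\varepsilon_y\in\{-1,1\}$ to the points $y$ of a
Poisson process of intensity $1$, and let $\tau$ be one further independent fair sign. Let $X_M$
consist of all marked points $(y,\varepsilon_y)$ and $(y+2e_1,\tau\varepsilon_y)$, where $e_1$ is
the first unit vector.

Given $\tau$, the restrictions of $X_M$ to $Q_1$ and to $Q_3^c$ are independent, and the law of the
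former does not depend on $\tau$. Hence $\beta_{1,r}=0$ for $r\ge3$, and the first relation in
\eqref{used} holds. Conditionally on $\tau$, Theorem~\ref{th:clt} applies to $Y_k(\{1\})$ with
$\sigma^2=c_0+c_2=(1+\tau)/2$. The unconditional limit law is therefore
$\frac12\delta_0+\frac12\mathcal N_1(0,1)$, which is not Gaussian.

\end{document}
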